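\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{exmp}[thm]{Example}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sd}{sd}

\begin{document}

\title[Sublevel sets of symbolic depth functions]{Sublevel sets of symbolic depth functions of squarefree monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be a squarefree monomial ideal in a polynomial ring $S$ over a field, and write $I^{(t)}$ for its $t$-th symbolic power. For every $r\geq 1$, we determine which sets of exponents have the form $\{t \mid \depth(S/I^{(t)})\leq r\}$. We prove that if such a set contains $m$, then it contains every positive integer $t$ with
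$$j(m-1)+1-\Big\lfloor\frac{j-1}{r}\Big\rfloor\leq t\leq jm$$
for some $j\geq 1$. Conversely, every set which is closed under this rule occurs, over every field. Without the floor term, the rule is an inequality of Monta\~no and N\'u\~nez-Betancourt. It follows that their inequality does not characterize the symbolic depth functions of squarefree monomial ideals. We show that the new rule does characterize them among the functions whose values other than the minimum are large enough. We also obtain the optimal bound for the index of depth stability in terms of the limit depth and the first exponent at which it is attained.
\end{abstract}

\maketitle

\section{Introduction} \label{sec1}

Let $S=\KK[x_1,\dots,x_n]$ be a polynomial ring over a field $\KK$ and let $I\subset S$ be a homogeneous ideal. Brodmann \cite{b} showed that the function $t\mapsto\depth(S/I^t)$ is eventually constant. Herzog and Hibi \cite{hh} conjectured that there is no other restriction on this function, and their conjecture was confirmed by H\`a, Nguyen, Trung and Trung \cite{hntt}. Replacing the ordinary powers by the symbolic powers, one obtains the {\it symbolic depth function} $t\mapsto\depth(S/I^{(t)})$ of $I$. Nguyen and Trung \cite{nt} proved that every eventually periodic function with positive integer values is the symbolic depth function of a homogeneous ideal over a suitable field.

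For squarefree monomial ideals the picture is more rigid, and the corresponding classification problem is open. In this case the symbolic depth function is eventually constant by a result of Hoa and Trung \cite{ht}. Its minimum was computed by Varbaro \cite{v}, and Hoa, Kimura, Terai and Trung \cite{hktt} showed that the limit equals the minimum. The function need not be monotone \cite{nt}. However, Monta\~no and N\'u\~nez-Betancourt \cite[Theorem 3.4]{mn} proved that for all $m,j\geq 1$,
\begin{equation} \label{eqmn}
\depth(S/I^{(t)})\leq\depth(S/I^{(m)}) \qquad \text{whenever}\quad j(m-1)+1\leq t\leq jm.
\end{equation}
Seyed Fakhari \cite{s} gave a second proof of (\ref{eqmn}), based on raising monomials to a power. He deduced that if the minimum is first attained at $m\geq 2$, then the function is constant from $m^2-m$ on. As far as we know, (\ref{eqmn}) is the strongest comparison in the literature that holds for all squarefree monomial ideals. In this paper we settle the following two parts of the classification problem.

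\begin{ques} \label{qmain}
\begin{itemize}
\item[(a)] Is every function with positive integer values which satisfies the inequalities {\rm (\ref{eqmn})} the symbolic depth function of a squarefree monomial ideal?
\item[(b)] Given $r\geq 1$, which sets have the form $\{t\mid \depth(S/I^{(t)})\leq r\}$ for a squarefree monomial ideal $I$ in some polynomial ring $S$ over $\KK$?
\end{itemize}
\end{ques}

The range of exponents in (\ref{eqmn}) does not involve the value of the depth. It turns out that the optimal range does. For $r,m\geq 1$, set
$$T_r(m)=\bigcup_{j\geq 1}\Big\{t\in\ZZ_{>0} \ \Big|\ j(m-1)+1-\Big\lfloor\frac{j-1}{r}\Big\rfloor\leq t\leq jm\Big\}.$$
In Theorem \ref{ineq}, we prove that for every squarefree monomial ideal $I$,
$$\depth(S/I^{(m)})\leq r \quad\Longrightarrow\quad \depth(S/I^{(t)})\leq r \ \text{ for all } t\in T_r(m).$$
This is stronger than (\ref{eqmn}) whenever $m\geq r+2$. For instance, if $S/I^{(3)}$ has depth one, then so does $S/I^{(4)}$. In Corollary \ref{neg}, we conclude that Question \ref{qmain}(a) has a negative answer, whatever the limit value of the function is.

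Next, we turn to the converse. In Theorem \ref{level}, we answer Question \ref{qmain}(b): a set $U$ occurs if and only if
$$T_r(m)\subseteq U \quad\text{for every } m\in U.$$
In particular, $T_r(m)$ itself occurs, so that Theorem \ref{ineq} is optimal for every pair $(r,m)$. We derive this from Theorem \ref{real}, which prescribes all the values of a function at once. It applies to every function which equals its minimum from some exponent $M$ on and whose other values are at least $M/2$. Such a function is the symbolic depth function of a squarefree monomial ideal if and only if it obeys Theorem \ref{ineq}.

As an application, suppose that the limit depth of $I$ is $\ell\geq 1$ and that it is first attained at $m\geq 2$. We show in Corollary \ref{stab} that $\depth(S/I^{(t)})=\ell$ for all
$$t\geq q(m-1)+1-\Big\lfloor\frac{q-1}{\ell}\Big\rfloor, \qquad\text{where}\quad q=\Big\lceil\frac{\ell(m-1)}{\ell+1}\Big\rceil,$$
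and that this bound is attained for all $\ell$ and $m$.

The proof of (\ref{eqmn}) in \cite{s} identifies each degree complex of $I^{(m)}$ with a degree complex of $I^{(t)}$. In the larger range $T_r(m)$, we instead cover a degree complex of $I^{(m)}$ by many degree complexes of $I^{(t)}$. Since only homology of small degree matters, it is enough to control $r+1$ members of this cover at a time.

We do not classify all symbolic depth functions. When a function has several small values, its sublevel sets constrain each other (see Proposition \ref{mix} and Example \ref{exmix}), and we do not know all the constraints of this kind.

\section{Preliminaries} \label{sec2}

This section fixes the notation and collects the known results that we need.

We write $\NN=\{0,1,2,\dots\}$. The variables of $S$ are indexed by a finite set $V$, and all ideals are proper and nonzero. For $\alpha\in\ZZ^V$ and $E\subseteq V$, we call $\alpha(E)=\sum_{v\in E}\alpha_v$ the {\it weight} of $E$.

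A simplicial complex on $V$ is not required to contain all singletons. We distinguish the {\it void} complex, which has no faces, from the complex $\{\emptyset\}$, which has nonzero reduced homology in degree $-1$. Homology is always taken with coefficients in $\KK$. The Stanley--Reisner ideal and ring of a complex $\Gamma$ are denoted by $I_\Gamma$ and $\KK[\Gamma]=S/I_\Gamma$, and the link of a face $G$ by $\lk_\Gamma G$.

Every squarefree monomial ideal is of the form $I=I_\Delta$, and its {\it $t$-th symbolic power} is
$$I^{(t)}=\bigcap_{F}\mathfrak{p}_F^{\,t}, \qquad \mathfrak{p}_F=(x_v \mid v\in V\setminus F),$$
where $F$ runs over the facets of $\Delta$.

By Hochster's formula for local cohomology \cite[Theorem 5.3.8]{bh}, a nonvoid complex $\Gamma$ satisfies
\begin{equation} \label{eqhoch}
\depth\KK[\Gamma]=\min\big\{|G|+i+1 \ \big|\ G\in\Gamma,\ \widetilde{H}_i(\lk_\Gamma G)\neq 0\big\}.
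\end{equation}

The {\it nerve} of a complex $\Gamma$ with nonempty facets is the complex whose faces are the sets of facets of $\Gamma$ having a common vertex. By the nerve theorem \cite[Theorem 10.6]{bj}, it is homotopy equivalent to $\Gamma$.

\begin{dfn}
Let $\Delta$ be a simplicial complex on $V$. For $\alpha\in\NN^V$ and $t\geq 1$, we denote by $\Delta(\alpha,t)$ the subcomplex generated by the facets $F$ of $\Delta$ with $\alpha(V\setminus F)\leq t-1$.
\end{dfn}

The next lemma is well known; see \cite{ho} and \cite{mt}. For the convenience of the reader, we deduce it from Takayama's formula.

\begin{lem} \label{minf}
Let $I=I_\Delta$ and $t\geq 1$. Then $\depth(S/I^{(t)})$ is the minimum of $\depth\KK[\Delta(\alpha,t)]$ over all $\alpha\in\NN^V$ for which $\Delta(\alpha,t)$ is nonvoid.
\end{lem}

\begin{proof}
Let $a\in\ZZ^V$ and $G=\{v\mid a_v<0\}$. Takayama's formula \cite{t} says that $H^i_{\mathfrak m}(S/I^{(t)})_a\cong\widetilde{H}_{i-|G|-1}(\Delta_a)$, where $\mathfrak m$ is the homogeneous maximal ideal and
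$$\Delta_a=\big\{H\subseteq V\setminus G \ \big|\ \mathbf{x}^a\notin I^{(t)}S[x_v^{-1}\mid v\in H\cup G]\big\}.$$
A set $H\subseteq V\setminus G$ lies in $\Delta_a$ if and only if some facet $F\supseteq H\cup G$ of $\Delta$ satisfies $a(V\setminus F)\leq t-1$. Let $\alpha\in\NN^V$ be any vector which agrees with $a$ outside $G$. Then $\Delta_a$ is the link of $G$ in $\Delta(\alpha,t)$ if $G$ is a face of this complex, and it is void otherwise. Every pair $(\alpha,G)$ arises from some $a$ in this way. Hence the assertion follows from (\ref{eqhoch}).
\end{proof}

We also record that, for all $r,m\geq 1$,
\begin{equation} \label{eqtail}
m\in T_r(m) \qquad\text{and}\qquad t\in T_r(m)\ \text{ for every } t\geq (m-1)^2+1.
\end{equation}
Indeed, $T_r(m)$ contains the integers of the intervals $[j(m-1)+1,jm]$, and for $j\geq m-1$ there is no integer strictly between the $j$-th interval and the next one.

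\section{An inequality for the depth of symbolic powers} \label{sec3}

The aim of this section is Theorem \ref{ineq}. Its proof has an arithmetic part and a topological part, and we begin with the former. The case $\sigma=0$ in the proof below, where $\alpha$ is just multiplied by $j$, is the argument of \cite[Lemma 3.2]{s}.

\begin{lem} \label{scale}
Let $r,m\geq 1$ and $t\in T_r(m)$. Suppose that $\alpha\in\NN^V$ and that $D_1,\dots,D_p\subseteq V$ satisfy $\alpha(D_i)\leq m-1$ for all $i$. Then there are vectors $\alpha^A\in\NN^V$, indexed by the subsets $A\subseteq\{1,\dots,p\}$ with $1\leq|A|\leq r+1$, such that
\begin{itemize}
\item[(i)] $\alpha^A\geq\alpha^B$ coordinatewise, whenever $A\subseteq B$;
\item[(ii)] $\alpha^A(D_i)\leq t-1$ for every $i\in A$;
\item[(iii)] $\alpha^A(E)\geq t$ for every $E\subseteq V$ with $\alpha(E)\geq m$.
\end{itemize}
\end{lem}

\begin{proof}
Choose $j$ such that $t$ lies in the $j$-th set in the definition of $T_r(m)$, and put $\sigma=\max\{0,\,j(m-1)+1-t\}$. Then $r\sigma\leq j-1$. We have
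\begin{equation} \label{eqsig}
j(m-1)-\sigma\leq t-1 \qquad\text{and}\qquad jm-(r+1)\sigma\geq t.
\end{equation}
The first inequality holds by the definition of $\sigma$. The second one reads $jm\geq t$ if $\sigma=0$, and if $\sigma>0$ its left hand side equals $t+(j-1-r\sigma)$.

For each $i$, choose $\beta^i\in\NN^V$ which is supported on $D_i$ and satisfies
$$\beta^i\leq j\alpha \qquad\text{and}\qquad \beta^i(V)=\min\{\sigma,\,j\alpha(D_i)\}.$$
Let $\beta^A$ be the coordinatewise maximum of the vectors $\beta^i$ with $i\in A$, and set $\alpha^A=j\alpha-\beta^A\in\NN^V$. Then (i) is clear. For $i\in A$, it follows from (\ref{eqsig}) that
$$\alpha^A(D_i)\leq j\alpha(D_i)-\beta^i(V)\leq\max\{j(m-1)-\sigma,\,0\}\leq t-1.$$
Finally, $\beta^A(V)\leq(r+1)\sigma$. Thus $\alpha(E)\geq m$ implies that $\alpha^A(E)\geq jm-(r+1)\sigma\geq t$.
\end{proof}

The topological part is a local-to-global criterion for depth. It is proved by the standard method of acyclic carriers (compare \cite[Lemma 10.1]{bj}).

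\begin{prop} \label{glue}
Let $\Gamma$ be a nonvoid simplicial complex and let $r\geq 1$. Suppose that for every $A\subseteq\{1,\dots,p\}$ with $1\leq|A|\leq r+1$ we are given a nonvoid subcomplex $\Gamma_A\subseteq\Gamma$, such that
\begin{itemize}
\item[(i)] $\Gamma_A\subseteq\Gamma_B$ whenever $A\subseteq B$;
\item[(ii)] $\Gamma=\Gamma_{\{1\}}\cup\dots\cup\Gamma_{\{p\}}$;
\item[(iii)] $\depth\KK[\Gamma_A]>r$ for every $A$.
\end{itemize}
Then $\depth\KK[\Gamma]>r$.
\end{prop}

\begin{proof}
Fix a face $G\in\Gamma$ with $|G|\leq r$, and set $d=r-|G|-1$ and $L=\lk_\Gamma G$. By (\ref{eqhoch}), we have to show that $\widetilde{H}_k(L)=0$ for $-1\leq k\leq d$.

Let $P=\{i\mid G\in\Gamma_{\{i\}}\}$, which is nonempty by (ii). For $A\subseteq P$ with $1\leq|A|\leq r+1$, put $L_A=\lk_{\Gamma_A}G\subseteq L$. By (iii) and (\ref{eqhoch}), we have $\widetilde{H}_k(L_A)=0$ for $k\leq d$. By (ii), for every nonempty face $H\in L$ we may choose $\lambda(H)\in P$ with $H\in L_{\{\lambda(H)\}}$. We also fix an element $b\in P$.

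A $k$-simplex of the barycentric subdivision $\sd L$ is a chain $c=(H_0\subset\dots\subset H_k)$ of nonempty faces of $L$, the chain being empty for $k=-1$. If $k\leq d$, set
$$A(c)=\{b,\lambda(H_0),\dots,\lambda(H_k)\}.$$
This set has at most $d+2\leq r+1$ elements. The simplex $c$ belongs to $\sd L_{A(c)}$, because $H_k\in L_{A(c)}$. Moreover, $A(c')\subseteq A(c)$ for every face $c'$ of $c$.

By induction on $k=-1,\dots,d$, we define linear maps $h:\widetilde{C}_k(\sd L)\to\widetilde{C}_{k+1}(\sd L)$ on the augmented chain complex such that every $k$-simplex $c$ satisfies
$$h(c)\in\widetilde{C}_{k+1}(\sd L_{A(c)}) \qquad\text{and}\qquad \partial h(c)=c-h(\partial c).$$
Here $h=0$ in degrees less than $-1$. Suppose that $h$ is defined in degrees less than $k$. By (i), the chain $c-h(\partial c)$ lies in $\widetilde{C}_k(\sd L_{A(c)})$. It is a cycle, since $\partial h(\partial c)=\partial c-h(\partial\partial c)=\partial c$. As $\widetilde{H}_k(L_{A(c)})=0$, it is the boundary of a chain of $\sd L_{A(c)}$, and we take this chain as $h(c)$.

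Now every $k$-cycle $z$ of $\sd L$ with $k\leq d$ equals $\partial h(z)$. Hence $\widetilde{H}_k(L)=0$.
\end{proof}

Combining the two parts gives the main result of this section.

\begin{thm} \label{ineq}
Let $I\subset S$ be a squarefree monomial ideal and let $r,m\geq 1$. If $\depth(S/I^{(m)})\leq r$, then
$$\depth(S/I^{(t)})\leq r \qquad\text{for every } t\in T_r(m).$$
\end{thm}

\begin{proof}
Write $I=I_\Delta$ and suppose that $\depth(S/I^{(t)})>r$ for some $t\in T_r(m)$. Let $\alpha\in\NN^V$ be such that $\Gamma=\Delta(\alpha,m)$ is nonvoid, and let $F_1,\dots,F_p$ be the facets of $\Gamma$. Apply Lemma \ref{scale} to the sets $D_i=V\setminus F_i$, and put $\Gamma_A=\Delta(\alpha^A,t)$.

By part (i) of that lemma, $\Gamma_A\subseteq\Gamma_B$ for $A\subseteq B$. By part (ii), $F_i\in\Gamma_A$ for $i\in A$. By part (iii), a facet of $\Delta$ which is not in $\Gamma$ is not in $\Gamma_A$, so $\Gamma_A\subseteq\Gamma$. Furthermore, Lemma \ref{minf} gives $\depth\KK[\Gamma_A]>r$. Thus $\depth\KK[\Gamma]>r$ by Proposition \ref{glue}. Since $\alpha$ was arbitrary, Lemma \ref{minf} yields $\depth(S/I^{(m)})>r$, a contradiction.
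\end{proof}

For $r=1$, the set $T_1(m)$ consists of the positive integers in the intervals $[j(m-2)+2,\,jm]$. In particular, $T_1(3)=\{3,4,5,\dots\}$, whereas (\ref{eqmn}) does not compare the exponents $3$ and $4$. The next corollary extends this observation and answers Question \ref{qmain}(a).

\begin{cor} \label{neg}
For every $r\geq 1$, there is a function $\varphi:\ZZ_{>0}\to\{r,r+1\}$ with limit $r$ which satisfies $\varphi(t)\leq\varphi(\lceil t/j\rceil)$ for all $t,j\geq 1$, and which is not the symbolic depth function of any squarefree monomial ideal.
\end{cor}

\begin{proof}
Fix $m\geq r+2$. Let $\varphi(t)=r$ if $\lceil t/j\rceil=m$ for some $j\geq 1$, and let $\varphi(t)=r+1$ otherwise. Then $\varphi(t)=r$ for $t>(m-1)^2$, and the required inequalities follow from $\lceil\lceil t/j\rceil/k\rceil=\lceil t/(jk)\rceil$. The integer $t=(r+1)(m-1)$ lies in $T_r(m)$, as one sees by taking $j=r+1$. On the other hand, $rm<t<(r+1)(m-1)+1$, so that $\varphi(t)=r+1$. Since $\varphi(m)=r$, the assertion follows from Theorem \ref{ineq}.
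\end{proof}

\section{Realization of symbolic depth functions} \label{sec4}

In this section, we prove the converse of Theorem \ref{ineq}. The main results are Theorems \ref{real} and \ref{level}. As in \cite{nt}, we control the depth through the integer solutions of systems of linear inequalities. The first step is to find a system which is solvable exactly for $t\in T_r(m)$.

\begin{lem} \label{system}
Let $r,t\geq 1$ and $m\geq 2$, and let $X$ be the disjoint union of sets $A_0,\dots,A_r$, each with $m-1$ elements. Then $t\in T_r(m)$ if and only if there exists $\alpha\in\NN^X$ such that
\begin{equation} \label{eqsys}
\begin{aligned}
\alpha(A_i)&\leq t-1 &&\text{for } i=0,\dots,r,\\
\alpha(E)&\geq t &&\text{for all } E\subseteq X \text{ with } |E|=m.
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
The vector $(1,\dots,1)$ solves (\ref{eqsys}) for $t=m$. Applying Lemma \ref{scale} to this vector and to the $r+1$ sets $A_i$, we obtain a solution for every $t\in T_r(m)$.

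Conversely, let $\alpha$ be a solution. Since $|X|\geq m$, we have $\alpha\neq 0$, and hence $t\geq 2$. Write
$$t-1=j(m-1)-\sigma \qquad\text{with}\quad j\geq 1 \quad\text{and}\quad 0\leq\sigma\leq m-2.$$
Let $\tau(\alpha)=\min_{|E|=m}\alpha(E)$. The function $\tau$ is nondecreasing, concave and symmetric in the coordinates. After increasing some coordinates, we may assume that $\alpha(A_i)=t-1$ for all $i$.

Suppose that two coordinates in the same $A_i$ differ by at least two, and move one unit from the larger one to the smaller one. The new vector is a convex combination of $\alpha$ and of the vector obtained by exchanging these two coordinates, so $\tau$ does not decrease. The sum of the squares of the coordinates decreases, so this process terminates. We may therefore assume that in each $A_i$ exactly $\sigma$ coordinates are equal to $j-1$ and the others are equal to $j$. Then
$$t\leq\tau(\alpha)=jm-\min\{m,(r+1)\sigma\}.$$
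If $(r+1)\sigma\leq m$, this inequality means that $r\sigma\leq j-1$, and thus
$$j(m-1)+1-\Big\lfloor\frac{j-1}{r}\Big\rfloor\leq t\leq jm.$$
Otherwise it gives $t\leq(j-1)m$. In that case $j\geq 2$, and $t\geq(j-1)(m-1)+1$ by the choice of $j$. In both cases $t\in T_r(m)$.
\end{proof}

\begin{cor} \label{trans}
If $t\in T_r(m)$, then $T_r(t)\subseteq T_r(m)$.
\end{cor}

\begin{proof}
This is clear for $m=1$, since $T_r(1)=\ZZ_{>0}$. For $m\geq 2$, Lemma \ref{scale} turns a solution of (\ref{eqsys}) for $t$ into a solution for any given element of $T_r(t)$. Now apply Lemma \ref{system}.
\end{proof}

We call a function $\varphi:\ZZ_{>0}\to\ZZ_{>0}$ {\it admissible} if
$$\varphi(t)\leq\varphi(m) \qquad\text{for all } m\geq 1 \text{ and all } t\in T_{\varphi(m)}(m).$$
By (\ref{eqtail}), an admissible function satisfies
\begin{equation} \label{eqadm}
\varphi(t)\leq\varphi(m) \qquad\text{for all } t\geq(m-1)^2+1.
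\end{equation}
In particular, its maximum is $\varphi(1)$ and it is eventually equal to its minimum.

\begin{cons} \label{con}
Let $\varphi$ be a nonconstant admissible function with minimum $\ell$. Assume that $M\geq 1$ is an integer such that
\begin{equation} \label{eqgap}
\varphi(t)=\ell \ \text{ for all } t\geq M, \qquad \varphi(t)\geq M/2 \ \text{ whenever } \varphi(t)\neq\ell.
\end{equation}
Set $N=\varphi(1)\geq 2$ and $p=2M$. The vertex set $V$ is the disjoint union of the following sets $X_1,\dots,X_p$ and $C$.
\begin{itemize}
\item The set $X_1$ has $N$ elements.
\item For $2\leq k\leq p$, the set $X_k$ is the disjoint union of sets $A_{k,0},\dots,A_{k,\varphi(k)}$, each with $k-1$ elements.
\item The set $C$ consists of all integer vectors $w=(w_1,\dots,w_p)$ with $1\leq w_1\leq N$ and $0\leq w_k\leq\varphi(k)$ for $2\leq k\leq p$.
\end{itemize}
Note that $|X_k|\geq k$ for every $k$. Let $\Delta$ be the complex on $V$ with the following facets.
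\begin{itemize}
\item The set $X_1$.
\item For $2\leq k\leq p$ and $0\leq i\leq\varphi(k)$, the set
$$P_{k,i}=(X_k\setminus A_{k,i})\cup\{w\in C\mid w_k\neq i\}.$$
We call these $\varphi(k)+1$ sets the {\it poles of type $k$}.
\item The sets $V\setminus(E_1\cup\dots\cup E_p)$, where $E_k\subseteq X_k$ and $|E_k|=k$ for every $k$. We call them the {\it bridges}.
\end{itemize}
None of these sets contains another. In particular, a pole of type $k$ is not contained in a bridge, because it omits only $k-1$ elements of $X_k$.
\end{cons}

We will use two intersection properties of these facets.
\begin{itemize}
\item[(P1)] For every $k$, no vertex lies in all the poles of type $k$.
\item[(P2)] The members of a family of poles and bridges which omits at least one pole of each type have at least $N$ common vertices.
\end{itemize}
The first one is clear. For the second one, suppose that the family omits $P_{k,i_k}$ for $k=2,\dots,p$. Then all its members contain the $N$ vertices $(w_1,i_2,\dots,i_p)\in C$.

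The poles of type $m$, together with the bridges, encode the system (\ref{eqsys}) with $r=\varphi(m)$. The next lemma shows that the systems of different types do not interfere with each other.

\begin{lem} \label{full}
In the setting of Construction \ref{con}, suppose that $\Delta(\alpha,t)$ contains all the poles of type $m$ and contains no bridge. Then $\varphi(t)\leq\varphi(m)$.
\end{lem}

\begin{proof}
For $1\leq k\leq p$, let $\tau_k$ be the least weight of a $k$-element subset of $X_k$. Set
$$y=\sum_{k\neq m}\alpha(X_k), \qquad \tau'=\sum_{k\neq m}\tau_k, \qquad b=t-1-y.$$
The hypotheses imply that
\begin{equation} \label{eqfull}
\alpha(A_{m,i})\leq b \ \text{ for all } i, \qquad \tau_m+\tau'\geq t.
\end{equation}
If $\tau'=0$, then the restriction of $\alpha$ to $X_m$ solves (\ref{eqsys}). Hence $t\in T_{\varphi(m)}(m)$ by Lemma \ref{system}, and we are done because $\varphi$ is admissible.

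So assume that $\tau_k>0$ for some $k\neq m$, and put $c=|X_k|-k+1$. Thus $c=\varphi(1)$ if $k=1$, and $c=\varphi(k)(k-1)$ if $k\geq 2$. The $k$-th smallest coordinate of $\alpha$ on $X_k$ is positive. Hence so are the $c-1$ coordinates which follow it, and $\alpha(X_k)\geq\tau_k+c-1$. Consequently,
$$y-\tau'\geq c-1 \qquad\text{and}\qquad y\geq c.$$
By (\ref{eqfull}), the average of the coordinates of $\alpha$ on $X_m$ is at most $b/(m-1)$. Therefore,
$$\frac{mb}{m-1}\geq\tau_m\geq t-\tau'=b+1+(y-\tau')\geq b+c.$$
It follows that $b\geq(m-1)c$, and so
$$t=b+y+1\geq mc+1.$$

If $\varphi(k)\neq\ell$, then $c\geq\varphi(k)\geq M/2$. As $m\geq 2$, we get $t>M$, and hence $\varphi(t)=\ell\leq\varphi(m)$. If $\varphi(k)=\ell$, put $\mu=\min\{k,m\}$. Since $c\geq k-1$, we have $t\geq(\mu-1)^2+1$, and (\ref{eqadm}) gives $\varphi(t)\leq\varphi(\mu)$. This finishes the proof, because $\varphi(\mu)$ is either $\ell$ or $\varphi(m)$.
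\end{proof}

\begin{lem} \label{lower}
In the setting of Construction \ref{con}, every nonvoid complex $\Gamma=\Delta(\alpha,t)$ satisfies $\depth\KK[\Gamma]\geq\varphi(t)$.
\end{lem}

\begin{proof}
The facets of $\Gamma$ are nonempty, so $\depth\KK[\Gamma]\geq 1$. Thus we may assume that $\varphi(t)\geq 2$. If $X_1$ is the only facet of $\Gamma$, then $\depth\KK[\Gamma]=N\geq\varphi(t)$. Hence we may also assume that the subcomplex $\Gamma'$ generated by the poles and the bridges of $\Gamma$ is nonvoid.

Let $G$ be a face of $\Gamma'$ with $1\leq|G|<N$. By (P1), the family of the facets of $\Gamma'$ containing $G$ omits a pole of each type. By (P2), these facets have a common vertex outside $G$. Thus
\begin{equation} \label{eqcone}
\lk_{\Gamma'}G \ \text{ is a cone whenever } 1\leq|G|<N.
\end{equation}

{\bf Case 1.} Suppose that $\Gamma$ contains a bridge.

We first show that $\Gamma'$ is contractible. Define $\rho:V\to C$ as follows. On $C$, it is the identity. It sends each vertex of $A_{k,i}$ to some $w\in C$ with $w_k=i$, and it sends the vertices of $X_1$ to arbitrary vertices of $C$. Then $\rho(F)\subseteq F$ for every pole and every bridge $F$. Hence $\rho$ induces a simplicial map $\Gamma'\to\Gamma'$ which is homotopic to the identity. Its image lies in $C$, which is a face of $\Gamma'$ because it is contained in every bridge. So $\Gamma'$ is contractible. Together with (\ref{eqcone}) and (\ref{eqhoch}), this gives $\depth\KK[\Gamma']\geq N\geq\varphi(t)$.

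If $\Gamma=\Gamma'$, we are done. Otherwise $\Gamma=\Gamma'\cup\Sigma$, where $\Sigma$ is the simplex on $X_1$. The poles are disjoint from $X_1$, and every bridge omits exactly one vertex of $X_1$. Hence $\Gamma'\cap\Sigma$ is generated by a nonempty family of $(N-1)$-element subsets of $X_1$. Its Stanley--Reisner ring is the quotient of $\KK[\Sigma]$ by one monomial, so it has depth $N-1$. The exact sequence
$$0\longrightarrow\KK[\Gamma]\longrightarrow\KK[\Gamma']\oplus\KK[\Sigma]\longrightarrow\KK[\Gamma'\cap\Sigma]\longrightarrow 0$$
now shows that $\depth\KK[\Gamma]\geq N\geq\varphi(t)$.

{\bf Case 2.} Suppose that $\Gamma$ contains no bridge.

Then $\Gamma$ contains a pole $P_{m,i}$. We claim that $X_1\notin\Gamma$. Assume the contrary, and set
$$Y=X_m\setminus A_{m,i}, \qquad Z=(X_2\cup\dots\cup X_p)\setminus Y.$$
Since $X_1$ and $P_{m,i}$ belong to $\Gamma$, we have
$$\alpha(Z)+\alpha(Y)\leq t-1 \qquad\text{and}\qquad \alpha(Z)+\alpha(X_1)\leq t-1.$$
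Choose $u\in X_1$ and $v\in Y$ of least weight. The set $E=Z\cup\{u,v\}$ contains the complement of a bridge, so $\alpha(E)\geq t$. If $t=1$, the displayed inequalities give $\alpha(E)=0$, a contradiction. If $t\geq 2$, then $\varphi(2)\geq\varphi(t)\geq 2$ by (\ref{eqadm}). Hence $|Y|=\varphi(m)(m-1)\geq 2$, both for $m=2$ and for $m\geq 3$. As $|X_1|\geq 2$ as well, we obtain
$$\alpha(E)\leq\alpha(Z)+\tfrac12\alpha(X_1)+\tfrac12\alpha(Y)\leq t-1,$$
again a contradiction. This proves the claim, and so $\Gamma=\Gamma'$.

If $\Gamma$ contains all the $\varphi(k)+1$ poles of some type $k$, then $\varphi(k)+1>\varphi(t)$ by Lemma \ref{full}. Hence every family of at most $\varphi(t)$ facets of $\Gamma$ omits a pole of each type, and by (P2) it is a face of the nerve of $\Gamma$. The nerve therefore contains the $(\varphi(t)-1)$-dimensional skeleton of the simplex on its vertex set. It follows that $\widetilde{H}_k(\Gamma)=0$ for $k\leq\varphi(t)-2$. Since $\varphi(t)\leq N$, we conclude from (\ref{eqcone}) and (\ref{eqhoch}) that $\depth\KK[\Gamma]\geq\varphi(t)$.
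\end{proof}

We can now compute the symbolic depth function of $I_\Delta$.

\begin{thm} \label{real}
Let $\varphi:\ZZ_{>0}\to\ZZ_{>0}$ be a function with minimum $\ell$. Assume that there is an integer $M\geq 1$ such that $\varphi(t)=\ell$ for all $t\geq M$, and such that every value of $\varphi$ other than $\ell$ is at least $M/2$. Then, for every field $\KK$, the following conditions are equivalent.
\begin{itemize}
\item[(i)] There is a squarefree monomial ideal $I$ in a polynomial ring $S$ over $\KK$ with $\depth(S/I^{(t)})=\varphi(t)$ for all $t\geq 1$.
\item[(ii)] The function $\varphi$ is admissible.
\end{itemize}
\end{thm}

\begin{proof}
By Theorem \ref{ineq}, (i) implies (ii). Assume (ii). If $\varphi$ is constant, take $I=(x_1)\subset\KK[x_1,\dots,x_{\ell+1}]$. Otherwise, let $I=I_\Delta$, where $\Delta$ is given by Construction \ref{con}. Lemmas \ref{minf} and \ref{lower} show that $\depth(S/I^{(t)})\geq\varphi(t)$ for all $t$. Since $X_1$ is a facet of $\Delta$, we have $\depth(S/I)\leq N=\varphi(1)$. It remains to prove the upper bound for $t\geq 2$.

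There is an integer $m$ with
$$2\leq m\leq p, \qquad \varphi(m)=\varphi(t), \qquad t\in T_{\varphi(m)}(m).$$
Indeed, if $t\leq p=2M$, take $m=t$. If $t>2M$, let $j=\lceil t/(2M)\rceil\geq 2$ and $m=\lceil t/j\rceil$. Then $jM\leq 2M(j-1)<t\leq 2Mj$, so that $M<m\leq 2M$ and $\varphi(m)=\ell=\varphi(t)$. Moreover, $j(m-1)+1\leq t\leq jm$.

By Lemma \ref{system}, there is $\alpha\in\NN^V$, supported on $X_m$, such that $\alpha(A_{m,i})\leq t-1$ for all $i$ and every $m$-element subset of $X_m$ has weight at least $t$. Every facet of $\Delta$ which is not a pole of type $m$ omits at least $m$ elements of $X_m$. Hence the facets of $\Delta(\alpha,t)$ are exactly the poles of type $m$. By (P1) and (P2), the nerve of $\Delta(\alpha,t)$ is the boundary of a simplex of dimension $\varphi(m)$. Thus $\widetilde{H}_{\varphi(m)-1}(\Delta(\alpha,t))\neq 0$. Now (\ref{eqhoch}) and Lemma \ref{minf} give $\depth(S/I^{(t)})\leq\varphi(m)=\varphi(t)$.
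\end{proof}

The following theorem answers Question \ref{qmain}(b).

\begin{thm} \label{level}
Let $\KK$ be a field, $r\geq 1$ and $U\subseteq\ZZ_{>0}$. The following conditions are equivalent.
\begin{itemize}
\item[(i)] There is a squarefree monomial ideal $I$ in a polynomial ring $S$ over $\KK$ with $U=\{t\mid\depth(S/I^{(t)})\leq r\}$.
\item[(ii)] $T_r(m)\subseteq U$ for every $m\in U$.
\end{itemize}
If they hold, then for every sufficiently large $N$ one can choose $I$ so that $\depth(S/I^{(t)})$ is equal to $r$ for $t\in U$ and to $N$ for $t\notin U$. In particular, this applies to $U=T_r(m)$ for every $m\geq 1$.
\end{thm}

\begin{proof}
Theorem \ref{ineq} shows that (i) implies (ii). Assume (ii). For $N>r$, let $\varphi$ be the function which equals $r$ on $U$ and $N$ outside $U$. It is admissible by (ii). If $U$ is empty, then $\varphi$ is constant and Theorem \ref{real} applies with $M=1$. Otherwise, by (\ref{eqtail}), there is an $M$ such that $U$ contains all $t\geq M$, and Theorem \ref{real} applies as soon as $N\geq M/2$. The last assertion follows from Corollary \ref{trans}.
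\end{proof}

As a consequence, we get the optimal form of the bound $m^2-m$ of \cite[Theorem 3.6]{s}.

\begin{cor} \label{stab}
Let $\ell\geq 1$ and $m\geq 2$, and set
$$q=\Big\lceil\frac{\ell(m-1)}{\ell+1}\Big\rceil, \qquad s(\ell,m)=q(m-1)+1-\Big\lfloor\frac{q-1}{\ell}\Big\rfloor.$$
Suppose that the symbolic depth function of a squarefree monomial ideal $I$ has minimum $\ell$, first attained at $m$. Then $\depth(S/I^{(t)})=\ell$ for all $t\geq s(\ell,m)$. Moreover, there is such an ideal with $\depth(S/I^{(t)})>\ell$ for $t=s(\ell,m)-1$.
\end{cor}

\begin{proof}
Put $a_j=j(m-1)+1-\lfloor(j-1)/\ell\rfloor$. This sequence is nondecreasing, with $a_1=m$ and $a_q=s(\ell,m)$, and $T_\ell(m)$ consists of the integers in the intervals $[a_j,jm]$. The inequality $a_{j+1}\leq jm+1$ is equivalent to $j+\lfloor j/\ell\rfloor\geq m-1$, that is, to $j\geq q$. Hence $T_\ell(m)$ contains every $t\geq a_q$ and does not contain $a_q-1$. Its least element is $m$. The first assertion now follows from Theorem \ref{ineq}, and the second one from Theorem \ref{level} with $U=T_\ell(m)$.
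\end{proof}

We end the paper by showing that the assumption on the size of the values in Theorem \ref{real} cannot simply be deleted. The reason is that a small value at $t=1$ restricts the other sublevel sets.

\begin{prop} \label{mix}
Let $I\subset S$ be a squarefree monomial ideal. Then
$$\depth(S/I^{(jm+1)})\leq\depth(S/I^{(m)})$$
for all $m\geq 1$ and all $j\geq\depth(S/I)+1$.
\end{prop}

\begin{proof}
Write $I=I_\Delta$ and $d=\depth(S/I)$. As $I\neq 0$, we have $|V|\geq d+1$. Suppose that every subset of $V$ with at most $d+1$ elements is a face of $\Delta$. Then $\widetilde{H}_i(\lk_\Delta G)=0$ for all faces $G$ and all $i\leq d-|G|-1$, which contradicts (\ref{eqhoch}). Hence $I$ contains a monomial $\mathbf{x}^\gamma$ of degree at most $d+1\leq j$, and $1\leq\gamma(V\setminus F)\leq j$ for every facet $F$ of $\Delta$.

Let $\alpha\in\NN^V$. If $\alpha(V\setminus F)\leq m-1$, then $(j\alpha+\gamma)(V\setminus F)\leq jm$. Otherwise, $(j\alpha+\gamma)(V\setminus F)\geq jm+1$. Thus $\Delta(j\alpha+\gamma,jm+1)=\Delta(\alpha,m)$, and Lemma \ref{minf} gives the assertion.
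\end{proof}

\begin{exmp} \label{exmix}
Let $\varphi$ be equal to $1$ on $T_1(8)$ and to $2$ elsewhere. It is admissible by Corollary \ref{trans}. The set $T_1(8)$ consists of the integers in the intervals $[6j+2,8j]$, so it does not contain $25=3\cdot 8+1$. Hence $\varphi(1)=2$ and $\varphi(25)>\varphi(8)$. By Proposition \ref{mix}, $\varphi$ is not the symbolic depth function of a squarefree monomial ideal. By Theorem \ref{level}, it becomes one when the value $2$ is replaced by any sufficiently large integer.
\end{exmp}

\end{document}
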